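\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the classification of\\ finite-multiplicity symmetric pairs}
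\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi and Matsuki determined the reductive symmetric pairs $(G,H)$ such that $(G\times H)/\diag H$ is real spherical. We reprove their theorem without using any list of symmetric pairs. An open orbit forces certain restricted roots of $G$ to be linearly independent. An elementary argument with reflections then leaves four configurations of roots, and in each of them the involution is recovered by linear algebra.
\end{abstract}

\noindent{\bf MSC 2020:} primary 22E46; secondary 14M15, 53C35.

\tableofcontents

\section{Introduction and statement of main results}

Following Kobayashi \cite{Ko}, one calls a homogeneous space of a real reductive group \emph{real spherical} when it contains an open orbit of a minimal parabolic subgroup. For complex groups this is the usual notion of a spherical space. We study it for a \emph{reductive symmetric pair} $(G,H)$: here $G$ is real reductive, $\sigma$ is an automorphism of $G$ with $\sigma^2=1$, and $H$ is open in $G^\sigma$. Let $P_G\subset G$ and $P_H\subset H$ be minimal parabolic subgroups.

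\begin{df}[\cite{KO}]
Condition (PP) holds for $(G,H)$ if $(G\times H)/\diag H$ is real spherical, or equivalently, if $P_H$ has an open orbit in $G/P_G$.
\end{df}

In terms of Lie algebras, (PP) says that $\g=\f p_G+\f p_H$ for suitable minimal parabolic subalgebras of $\g$ and $\h$. Our purpose is to give a short proof of the following theorem.

\begin{thm}[Kobayashi--Matsuki {\cite[Theorem 1.3]{KM}}]\label{main}
For a reductive symmetric pair $(G,H)$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] Condition {\rm(PP)} holds.
\item[\rm(ii)] $(\g,\h)$ is isomorphic to a direct sum of pairs from this list:
\end{enumerate}
\begin{center}\rm
\begin{tabular}{lll}
(A)& $\g=\h$\\
(B)& $(\R,0)$\\
(C)& $\g$ compact simple\\
(D)& $\g$ noncompact simple, $\h$ maximal compact\\
(E1)& $(\f{so}(p+q,1),\ \f{so}(p)+\f{so}(q,1))$& $p+q\ge2$\\
(E2)& $(\f{su}(p+q,1),\ \f s(\f u(p)+\f u(q,1)))$& $p+q\ge1$\\
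(E3)& $(\f{sp}(p+q,1),\ \f{sp}(p)+\f{sp}(q,1))$& $p+q\ge1$\\
(E4)& $(\f f_{4(-20)},\ \f{so}(8,1))$\\
(F1)& $(\f{sl}(n+1,\C),\ \f{gl}(n,\C))$& $n\ge2$\\
(F2)& $(\f{so}(n+1,\C),\ \f{so}(n,\C))$& $n\ge2$\\
(F3)& $(\f{sl}(n+1,\R),\ \f{gl}(n,\R))$& $n\ge1$\\
(F4)& $(\f{su}(p+1,q),\ \f u(p,q))$& $p+q\ge1$\\
(F5)& $(\f{so}(p+1,q),\ \f{so}(p,q))$& $p+q\ge2$\\
(G1)& $(\g'+\g',\ \diag\g')$, $\g'$ compact simple\\
(G2)& $(\f{so}(n,1)+\f{so}(n,1),\ \diag\f{so}(n,1))$& $n\ge2$\\
(H1)& $(\f{so}(2n,2),\ \f u(n,1))$& $n\ge1$\\
(H2)& $(\f{su}^*(2n+2),\ \f{su}(2)+\f{su}^*(2n)+\R)$& $n\ge1$\\
(H3)& $(\f{so}^*(2n+2),\ \f{so}(2)+\f{so}^*(2n))$& $n\ge1$\\
(H4)& $(\f{sp}(p+1,q),\ \f{sp}(p,q)+\f{sp}(1))$\\
(H5)& $(\f e_{6(-26)},\ \f{so}(9,1)+\R)$.
\end{tabular}
\end{center}
\end{thm}

The labels are those of \cite{KM}, and the embeddings are the standard ones. Isomorphisms of pairs need not be inner, and the families overlap in low dimensions.

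\begin{remark}[Earlier work]
Three special cases go back to Kr\"amer \cite{Kr} (complex pairs), Kimelfeld \cite{Ki} (real rank one) and Kobayashi \cite{Ko} (the group case). We know of two proofs of the full theorem.
\begin{enumerate}
\item[1)] The original proof \cite{KM} works through Berger's list of symmetric pairs \cite{Be}, with the root multiplicities tabulated in \cite{OS}. It uses an auxiliary condition (QP), $c$-duality and the $K_\varepsilon$-family, and examines the classical families and the exceptional pairs in turn. It also classifies the pairs with (QP), which we do not do.
\item[2)] Knop, Kr\"otz, Pecher and Schlichtkrull \cite{KKPS} recover the list from their much larger classification of reductive real spherical pairs.
\end{enumerate}
\end{remark}

The proof below uses none of these results. Beyond basic structure theory, it relies on Cartan's list of simple real Lie algebras (Fact \ref{cartan}, with the structure of a few low-rank members) and on Hurwitz's theorem about sums of squares.

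Our starting point is taken from \cite{KM}. The linear criterion, Theorem \ref{crit}, is \cite[Theorem 3.3]{KM}; for complex groups see also \cite{HNOO}. Lemma \ref{indep} refines \cite[Proposition 3.11]{KM} by separating roots of $\g$ that have the same restriction to a maximal split abelian subspace of $\h$. We prove both. The new part is Sections \ref{sec:roots} and \ref{sec:ident}, where this refined independence is used to \emph{derive} the pairs, rather than to test known ones.

The theorem matters in representation theory for the following reason.

\begin{fact}[{\cite[Theorem C]{KO}}]\label{KOfact}
Let $H$ be a reductive subgroup of a real reductive group $G$, both defined algebraically over $\R$. Then {\rm(PP)} is equivalent to the finiteness of $\dim\Hom_H(\pi|_H,\tau)$ for all admissible smooth representations $\pi$ of $G$ and $\tau$ of $H$.
\end{fact}

\noindent{\bf Organization of the paper.} Section \ref{sec:strategy} splits the proof into steps, which are carried out in Sections \ref{sec:lin}--\ref{sec:ident}. Section \ref{sec:app} records the consequence for branching laws.

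\medskip
\noindent{\bf Notation.} $\F$ stands for $\R$, $\C$ or $\HH$, and $B$ for the Killing form. We write $\g=\h+\q$ for the decomposition into the $(\pm1)$-eigenspaces of $\sigma$.

\section{Strategy of the proof}\label{sec:strategy}

{\bf Step 1.} Reduction to irreducible pairs.

The involution $\sigma$ preserves the center of $\g$ and permutes the simple ideals. So $(\g,\h)$ is a direct sum of pairs (A) and (B), of pairs $(\g'+\g',\diag\g')$ with $\g'$ simple, and of pairs with $\g$ simple and $\sigma\ne1$. Minimal parabolic subalgebras decompose accordingly, so (PP) holds for the sum exactly when it holds for every summand. Central summands always satisfy (PP). We may therefore assume that $\g$ is semisimple, that $G$ is its adjoint group, and that $H$ is connected.

\medskip\noindent
{\bf Step 2.} Linearization (Section \ref{sec:lin}).

We turn (PP) into a condition on a linear action, and deduce that a certain set $\Psi$ of restricted roots has an independence property. This already disposes of the group case.

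\medskip\noindent
{\bf Step 3.} Proof of (ii) $\Rightarrow$ (i) (Section \ref{sec:suff}).

For each listed pair we exhibit an open orbit of the linear action.

\medskip\noindent
{\bf Step 4.} The restricted roots (Section \ref{sec:roots}).

For simple $\g$, the independence property leaves four possibilities for the restricted root system together with $\Psi$.

\medskip\noindent
{\bf Step 5.} Proof of (i) $\Rightarrow$ (ii) (Section \ref{sec:ident}).

In each of the four cases, $\sigma$ fixes so many root spaces that it can be written down.

\section{Linearization of the open-orbit condition (PP)}\label{sec:lin}

\subsection{Restricted roots}

Let $\theta$ be a Cartan involution commuting with $\sigma$. Put $K=G^\theta$ and $\|X\|^2=-B(X,\theta X)$. Choose a maximal abelian subspace $\f a_H$ of $\h^{-\theta}$, and let $r=\dim\f a_H$. By maximality, the centralizer of $\f a_H$ in $\g^{-\theta}$ lies in $\f a_H+\q$. Hence a maximal abelian subspace $\f a_G\supset\f a_H$ of $\g^{-\theta}$ has the form
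\[
\f a_G=\f a_H\oplus\f b,\qquad \f b\subset\q .
\]
Let $\Sigma\subset\f a_G^*=\f a_H^*\oplus\f b^*$ be the restricted root system, $\g_\alpha$ the root spaces, $\g_0$ the centralizer of $\f a_G$, and $s_\alpha$ the reflections. The involution $\sigma$ acts on $\Sigma$, as $1$ on $\f a_H^*$ and as $-1$ on $\f b^*$. We shall use two standard facts repeatedly.

\begin{fact}\label{std}
{\rm1)} Let $0\ne X\in\g_\alpha$ with $\alpha\in\Sigma$, and let $\beta\in\Sigma\cup\{0\}$. Then $\ad X:\g_\beta\to\g_{\alpha+\beta}$ is injective if $\ip\alpha\beta<0$, and surjective if $\ip\alpha{\alpha+\beta}>0$.

{\rm2)} If $\g$ is simple and $\tau\neq1$ is an involution of $\g$, then $\g=\g^{-\tau}+[\g^{-\tau},\g^{-\tau}]$.
\end{fact}

Part 1) is the representation theory of the copy of $\f{sl}(2,\R)$ generated by $X$ and $\theta X$. Part 2) holds because the right-hand side is an ideal.

\begin{lemma}[cf.\ {\cite[Lemma 3.5]{KM}}]\label{imag}
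If $\alpha\in\Sigma$ vanishes on $\f a_H$, then $\sigma=\theta$ on $\g_\alpha$.
\end{lemma}

\begin{proof}
Let $X\in\g_\alpha$. The element $(1+\sigma)(1-\theta)X$ of $\h^{-\theta}$ commutes with $\f a_H$, so it lies in $\f a_H$. It also lies in $\g_\alpha+\g_{-\alpha}$, so it is zero. Its $\g_\alpha$-component is $X-\sigma\theta X$.
\end{proof}

\subsection{Criterion for (PP)}

Choose any ordering of $\f a_H^*$, and extend it lexicographically to $\f a_G^*$. Let $\f n$ be the sum of the $\g_\alpha$ with $\alpha|_{\f a_H}>0$. It is $\sigma$-stable. We put
\[
\f n^{-\sigma}=\f n\cap\q,\qquad A_H=\exp\f a_H,\qquad S=Z_H(\f a_G)=Z_{H\cap K}(\f a_G)\,A_H .
\]

\begin{thm}[{\cite[Theorem 3.3]{KM}}]\label{crit}
Condition {\rm(PP)} holds if and only if $S$ has an open orbit in $\f n^{-\sigma}$.
\end{thm}

\begin{proof}
Put $N=\exp\f n$, $L=Z_G(\f a_H)$ and $L_H=L\cap H=(L_H\cap K)A_H$. We may take $P_H=L_HN^\sigma$. Let $\overline P$ be the minimal parabolic subgroup of $G$ defined by the negative roots. Then $Y=L/(L\cap\overline P)$ is the real flag manifold of $L$, and is connected. By the Bruhat decomposition, $(n,y)\mapsto ny$ identifies $N\times Y$ with an open dense $P_H$-stable subset of $G/\overline P$.

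Every $z\in N$ is uniquely of the form $n\exp X$ with $n\in N^\sigma$ and $X\in\f n^{-\sigma}$; indeed $X=\frac12\log(\sigma(z)^{-1}z)$. So $N^\sigma\backslash(N\times Y)\simeq\f n^{-\sigma}\times Y$. Thus (PP) holds if and only if $L_H$ has an open orbit in $\f n^{-\sigma}\times Y$ under the diagonal action.

By Lemma \ref{imag}, $X+\theta X\in\h\cap\f k$ whenever $X\in\g_\alpha\subset\f l$. Hence $\f l=(\f l\cap\h\cap\f k)+(\f l\cap\overline{\f p})$. The orbit of the base point of $Y$ under the compact group $L_H\cap K$ is therefore open and closed, so it is all of $Y$. The stabilizer of the base point in $L_H$ is $L_H\cap\overline P=S$. The theorem follows.
\end{proof}

\subsection{Linear independence of roots}

Define
\[
\Psi=\{\alpha\in\Sigma:\ \alpha|_{\f a_H}\ne0,\ \g_\alpha\not\subset\h\}.
\]
This set is a union of \emph{classes} $\{\pm\alpha,\pm\sigma\alpha\}$. The restrictions of its elements are the nonzero weights of $\f a_H$ in $\q$.

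\begin{lemma}\label{indep}
Assume {\rm(PP)}. If $\alpha_1,\dots,\alpha_k\in\Psi$ lie in distinct classes, then their restrictions to $\f a_H$ are linearly independent.
\end{lemma}

\begin{proof}
We may assume that all $\alpha_j$ are positive. The spaces $\q\cap(\g_{\alpha_j}+\g_{\sigma\alpha_j})$ are nonzero, mutually orthogonal, $S$-stable subspaces of $\f n^{-\sigma}$. Let $X_j$ be the orthogonal projection of $X\in\f n^{-\sigma}$ to the $j$-th of them. The group $Z_{H\cap K}(\f a_G)$ preserves $\|X_j\|$, and $\exp Z\in A_H$ multiplies it by $e^{\alpha_j(Z)}$. A nontrivial relation $\sum c_j\alpha_j|_{\f a_H}=0$ would give an $S$-invariant function $\prod\|X_j\|^{c_j}$ that is constant on no open set. This contradicts Theorem \ref{crit}.
\end{proof}

\begin{cor}\label{group}
If $\g'$ is simple and $(\g'+\g',\diag\g')$ satisfies {\rm(PP)}, then this pair is {\rm(G1)} or {\rm(G2)}.
\end{cor}

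\begin{proof}
Here $\Psi=\Sigma$, and the classes correspond to the positive restricted roots of $\g'$. These are therefore linearly independent, so there is at most one. Hence $\g'$ is compact or isomorphic to $\f{so}(n,1)$.
\end{proof}

\section{Open orbits for the listed pairs}\label{sec:suff}

We first fix notation for classical algebras. Let $V$ be a right $\F$-vector space with a nondegenerate form. The form is symmetric or alternating ($\F=\R,\C$), hermitian ($\F=\C,\HH$), or skew-hermitian ($\F=\HH$). Write $T^*$ for the adjoint of $T$, and put
\[
\f u(V)=\{T:T^*=-T\},\qquad \f{su}(V)=[\f u(V),\f u(V)].
\]
In this way we obtain $\f{so}(p,q)$, $\f{so}(m,\C)$, $\f{sp}(m,\R)$, $\f{sp}(m,\C)$, $\f{su}(p,q)$, $\f{sp}(p,q)$ and $\f{so}^*(2m)$. A maximal split abelian subspace of $\f u(V)$ decomposes $V$ into isotropic lines $V_{\pm e_i}$ of weights $\pm e_i$ and an anisotropic subspace $V_0$ of weight $0$. If $V=V'\perp V''$, we regard $\Hom_\F(V'',V')$ as a subspace of $\f{su}(V)$ via $T\mapsto T-T^*$.

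\begin{proof}[Proof of {\rm(ii)} $\Rightarrow$ {\rm(i)} in Theorem \ref{main}]
We apply Theorem \ref{crit}. Centers and component groups play no role, so we may compute in the full matrix groups. In (A), (C), (D) and (G1) we have $\f n^{-\sigma}=0$, and (B) is trivial.

\smallskip
\emph{{\rm(F1), (F3), (H2).}} Up to center, the pair is $(\f{gl}(n+1,\F),\f{gl}(1,\F)+\f{gl}(n,\F))$. Then $\f n^{-\sigma}=\F^n$, and $S$ contains the diagonal matrices. The group $(\F^\times)^n$ has an open orbit in $\F^n$.

\smallskip
\emph{{\rm(F2), (F4), (F5), (H3), (H4).}} Here $V=V_+\perp V_-$ with $\dim V_-=1$, and $\q=\Hom_\F(V_-,V_+)$. Decompose $V_+=V_0\oplus\bigoplus_{i=1}^rV_{\pm e_i}$ under $\f a_H$. Then $\f n^{-\sigma}=\bigoplus_i\Hom_\F(V_-,V_{e_i})\simeq\F^r$, and $\f b\subset\Hom_\F(V_-,V_0)$. So $S$ contains $\prod_iGL(V_{e_i})\simeq(\F^\times)^r$, acting trivially on $V_0\perp V_-$. This group has an open orbit in $\F^r$.

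\smallskip
\emph{{\rm(E1)--(E4), (G2).}} We may assume $r=1$. In (E1)--(E3), $\f n^{-\sigma}=\F^p$ and $S\supset U(p;\F)A_H$. In (G2), $\f n^{-\sigma}=\R^{n-1}$ and $S\supset SO(n-1)A_H$. These groups have open orbits. In (E4), $\h=\g_{-2\lambda}+\g_0+\g_{2\lambda}$ and $\f n^{-\sigma}=\g_\lambda$, and $[\g_0,X]=\g_\lambda$ for $0\neq X\in\g_\lambda$ by Fact \ref{std}. (This is the infinitesimal form of a transitivity theorem of Kostant \cite{Kos}.)

\smallskip
\emph{{\rm(H1).}} Write $\C^{n,1}=\C^{n-1}\perp\C^{1,1}$, and take $\f a_H\subset\f u(1,1)$ and $\f a_G\subset\f{so}(2,2)$. Since $\q\simeq\bigwedge^2_\C\C^{n,1}$, we get $\f n^{-\sigma}\simeq\C^{n-1}$. The subgroup $U(n-1)A_H$ of $S$ has an open orbit there.

\smallskip
\emph{{\rm(H5).}} Now $\Sigma$ is of type $A_2$, and $\h$ is a Levi subalgebra. For a suitable ordering, with simple roots $\alpha_1,\alpha_2$, we have $\h=\g_0+\g_{\pm(\alpha_1+\alpha_2)}$ and $\f n^{-\sigma}=\g_{\alpha_1}+\g_{\alpha_2}$. Choose $X_i\in\g_{\alpha_i}$ with $[\theta X_i,X_i]=\alpha_i^\vee$. Put $X=X_1+X_2$ and $Z=\alpha_1^\vee+\alpha_2^\vee$. Then $[\theta X,X]=Z$ and $[Z,X]=X$, so $X,Z,\theta X$ span a copy of $\f{sl}(2,\R)$. The eigenspaces of $\ad Z$ for $0$ and $1$ are $\g_0$ and $\f n^{-\sigma}$. Hence $[\g_0,X]=\f n^{-\sigma}$, and the $S$-orbit of $X$ is open.
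\end{proof}

\section{Restricted roots of the pairs satisfying (PP)}\label{sec:roots}

From now on $\g$ is simple, $\sigma\ne1$, and (PP) holds. If $\g$ is compact, we are in case (C). If $\g$ is noncompact and $r=0$, then $\sigma=\theta$ on $\g^{-\theta}$, hence on $\g$, and we are in case (D). So we assume $r\ge1$. The root system $\Sigma$ is irreducible.

Given an orthonormal basis $(e_i)$ for a multiple of the inner product, we say that $\Sigma$ has type $B$, $C$, $BC$ or $D$ \emph{in this basis} if it consists of all $\pm e_i\pm e_j$ $(i\ne j)$ together with, respectively, all $\pm e_i$, all $\pm2e_i$, both, or neither.

\begin{prop}\label{roots}
One of the following holds.
\begin{enumerate}
\item[\rm I.] $\f b=0$, $r=1$, $\Psi=\{\pm\lambda\}$ and $\Sigma\subset\{\pm\lambda,\pm2\lambda\}$.
\item[\rm II.] $\f b=0$, $r\ge2$, $\Sigma=\{e_i-e_j:0\le i\ne j\le r\}$ and $\Psi=\{\pm(e_0-e_i):1\le i\le r\}$. Moreover $\g_\alpha\subset\q$ for $\alpha\in\Psi$.
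\item[\rm III.] $\f b=0$, $r\ge2$, $\Sigma$ has type $B$ or $BC$ in a basis $e_1,\dots,e_r$, and $\Psi=\{\pm e_i\}$. Moreover
\begin{equation}\label{hur}
\dim(\q\cap\g_{e_1})=\dim\g_{e_1+e_2}\in\{1,2,4,8\}.
\end{equation}
\item[\rm IV.] $\Sigma$ has type $B$, $C$, $BC$ or $D$ in a basis $e_0,\dots,e_r$ with $\f b^*=\R e_0$, and $\Psi=\{\pm e_0\pm e_i:1\le i\le r\}$.
\end{enumerate}
\end{prop}

\subsection{The case $\operatorname{rank}_\R H=\operatorname{rank}_\R G$}

Suppose $\f b=0$. Since $\g=\q+[\q,\q]$, every root is a sum of at most two elements of $\Psi$. Together with Lemma \ref{indep}, this shows that $\Psi=\{\pm\lambda_1,\dots,\pm\lambda_r\}$ for a basis $(\lambda_i)$ of $\f a_G^*$, and that
\begin{equation}\label{sums}
\Sigma\subset\{\pm\lambda_i,\ \pm2\lambda_i,\ \pm\lambda_i\pm\lambda_j\ (i\ne j)\}.
\end{equation}
For $r=1$ this is case I. Let $r\ge2$.

Call $i\ne j$ \emph{linked} if $\beta=\lambda_i-\epsilon\lambda_j$ is a root for some sign $\epsilon$. Then $\g_\beta\subset\h$, so $s_\beta$ is induced by an element of $H$ and preserves $\Psi$. As $s_\beta$ changes each root by a multiple of $\beta$, it must exchange $\lambda_i$ with $\epsilon\lambda_j$ and fix the other $\lambda_k$.

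If $i$ and $j$ are not linked, then $\lambda_i\perp\lambda_j$. So the graph of links is connected, by \eqref{sums} and the irreducibility of $\Sigma$. The reflections $s_\beta$ therefore generate a group that induces all permutations of the lines $\R\lambda_i$. Consequently any two indices are linked, the $\lambda_i$ have equal length, and $|\ip{\lambda_i}{\lambda_j}|$ has the same value for all $i\ne j$.

\smallskip
\emph{Suppose this value is nonzero.} Change signs so that $\ip{\lambda_1}{\lambda_j}>0$ for all $j$. Applying the reflection in the root $\lambda_1-\lambda_j$, we see that $\ip{\lambda_j}{\lambda_k}>0$ for all $j,k$. So any two $\lambda_i$ form the angle $\pi/3$. We can write $\lambda_i=e_0-e_i$, and all $\lambda_i-\lambda_j$ are roots. Neither $2\lambda_i$ nor $\lambda_i+\lambda_j$ is a root, since their images $2\lambda_i-2\lambda_j$ and $\lambda_i-2\lambda_j$ under $s_{\lambda_j}$ violate \eqref{sums}. Finally, a nonzero $X\in\h\cap\g_{\lambda_i}$ would, by Fact \ref{std}, map $\q\cap\g_{-\lambda_j}\neq0$ injectively into $\q\cap\g_{\lambda_i-\lambda_j}=0$. So $\g_{\pm\lambda_i}\subset\q$, and we are in case II.

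\smallskip
\emph{Suppose the value is zero.} Put $e_i=\lambda_i$, with signs chosen so that $e_i>0$. The reflections $s_{e_i}$ show that all $\pm e_i\pm e_j$ are roots. So $\Sigma$ has type $B$ or $BC$, and it remains to prove \eqref{hur}.

Put $\q_i=\q\cap\g_{e_i}$, so that $\f n^{-\sigma}=\bigoplus\q_i$. The rational function $\|[X_1,X_2]\|^2/(\|X_1\|^2\|X_2\|^2)$ on this space is $S$-invariant. By Theorem \ref{crit} it is constant:
\[
\|[X_1,X_2]\|=c\,\|X_1\|\,\|X_2\|\qquad(X_1\in\q_1,\ X_2\in\q_2).
\]
For $X_1\ne0$, Fact \ref{std} gives $[X_1,\g_{e_2}]=\g_{e_1+e_2}$. This space lies in $\h$, so it equals $[X_1,\q_2]$. Hence $c>0$, and $\ad X_1:\q_2\to\g_{e_1+e_2}$ is bijective. By symmetry, $\q_1$, $\q_2$ and $\g_{e_1+e_2}$ have a common dimension $d$. Hurwitz's theorem \cite{Hu} states that a bilinear map $\R^d\times\R^d\to\R^d$ with $\|xy\|=\|x\|\|y\|$ exists only for $d=1,2,4,8$. This proves \eqref{hur}, and we are in case III.

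\subsection{The case $\operatorname{rank}_\R H<\operatorname{rank}_\R G$}

Suppose $\f b\ne0$. Write roots as $\alpha=\lambda+\mu$ with $\lambda\in\f a_H^*$ and $\mu\in\f b^*$. Call $\alpha$ \emph{mixed} if both $\lambda$ and $\mu$ are nonzero. Mixed roots exist because $\Sigma$ is irreducible. They belong to $\Psi$ because $\sigma\alpha\ne\alpha$.

\smallskip
\emph{Claim 1. For a mixed root, $|\lambda|=|\mu|$.}

Let $0\ne X\in\g_\alpha$. The bracket $[X,\sigma X]$ lies in $\q\cap\g_{2\lambda}$, which is zero by Lemma \ref{indep}. The bracket $[X,\sigma\theta X]\in\g_{2\mu}$ is negated by $\sigma\theta$, so it vanishes by Lemma \ref{imag}. By Fact \ref{std}, neither $\ip\alpha{\sigma\alpha}$ nor $\ip\alpha{-\sigma\alpha}$ is negative. Hence $|\lambda|^2-|\mu|^2=\ip\alpha{\sigma\alpha}=0$. (The second bracket is used in the same way in the normality lemma for Satake diagrams; cf.\ \cite{Ar}.)

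\smallskip
\emph{Claim 2. Let $\alpha=\lambda+\mu$ and $\alpha'=\lambda'+\mu'$ be mixed roots in distinct classes, with $\ip\alpha{\alpha'}>0$. Then $\mu=\mu'$ and $\lambda\perp\lambda'$.}

By Lemma \ref{indep}, $\lambda$ and $\lambda'$ are independent, and the root $\alpha-\alpha'$ is not in $\Psi$. So this root is not mixed, that is, $\mu=\mu'$. By Claim 1, $|\alpha|^2=|\alpha'|^2=2|\mu|^2$. The angle between $\alpha$ and $\alpha'$ is then $\pi/3$, so $\ip\alpha{\alpha'}=|\mu|^2$. This means $\ip\lambda{\lambda'}=0$.

\smallskip
Let $e_0$ be the $\f b^*$-component of some mixed root, and scale the inner product so that $|e_0|=1$. Let $\Phi$ be the set of mixed roots with $\f b^*$-component $\pm e_0$. It is a union of classes $\{\pm e_0\pm e_i\}$, $1\le i\le k$. For $i\ne j$, one of the numbers $\ip{e_0+e_i}{e_0\pm e_j}$ is positive. So $e_0,\dots,e_k$ are orthonormal by the two claims.

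The span of $\Phi$ is stable under every reflection $s_\beta$, $\beta\in\Sigma$:
\begin{itemize}
\item If $\beta$ is mixed, it lies in $\Phi$ or is orthogonal to $\Phi$, by Claim 2.
\item If $\beta\in\f a_H^*$, then $s_\beta$ preserves $\f b^*$-components, so it permutes $\Phi$.
\item If $\beta\in\f b^*$, then $s_\beta$ sends a mixed root to a mixed root with the same restriction to $\f a_H$. By Lemma \ref{indep} the two lie in the same class.
\end{itemize}
Since $\Sigma$ is irreducible, $\Phi$ spans $\f a_G^*$. Hence $\f b^*=\R e_0$ and $k=r$, and Lemma \ref{indep} gives $\Psi=\Phi$.

The weights of $\f a_H$ in $\q$ are thus $0,\pm e_1,\dots,\pm e_r$. As $\g=\q+[\q,\q]$, the roots in $\f a_H^*$ are among $\pm e_i$, $\pm2e_i$ and $\pm e_i\pm e_j$. The reflections in $\Phi$ generate the Weyl group of $D_{r+1}$. So all $\pm e_i\pm e_j$ $(0\le i<j\le r)$ are roots, and each line $\R e_i$, including $\R e_0$, contains the same multiples of $e_i$. This is case IV, and Proposition \ref{roots} is proved.\qed

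\section{Identification of the symmetric pairs}\label{sec:ident}

We need the following extract from Cartan's classification; see \cite[Ch.~X, Table VI]{He} or \cite[Ch.~VI and Appendix C]{Kn}.

\begin{fact}\label{cartan}
Let $\g$ be a noncompact simple real Lie algebra.
\begin{enumerate}
\item[\rm1)] If $\Sigma$ has rank one, then $\g$ is $\f{so}(n,1)$, $\f{su}(n,1)$ or $\f{sp}(n,1)$ with $n\ge2$, or $\f f_{4(-20)}$.
\item[\rm2)] If $\Sigma$ is of type $A_r$ with $r\ge2$, then $\g$ is $\f{sl}(r+1,\F)$, or $r=2$ and $\g=\f e_{6(-26)}$.
\item[\rm3)] If $\Sigma$ has rank at least $2$ and has type $B$, $C$, $BC$ or $D$ in a basis $(e_i)$, then one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\g=\f{su}(V)$, and the nonzero weights of $\f a_G$ in $V$ are the $\pm e_i$. If the type is $C_2$, then $\g$ is $\f{sp}(2,\C)$ or $\f{sp}(2,2)$.
\item[\rm(b)] $\g=\f{so}(p,2)$ with $p\ge3$, and the type is $C_2$.
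\item[\rm(c)] $\g$ and the type are $(\f{sp}(2,2),B_2)$, $(\f e_{6(-14)},BC_2)$, $(\f{sl}(4,\HH),D_3)$ or $(\f e_{7(-25)},C_3)$.
\end{enumerate}
\end{enumerate}
\end{fact}

Part 3) takes account of the coincidences $B_2\simeq C_2$ and $A_3\simeq D_3$. We have used $\f{sp}(2,\R)\simeq\f{so}(3,2)$, $\f{su}(2,2)\simeq\f{so}(4,2)$, $\f{so}^*(8)\simeq\f{so}(6,2)$, $\f{sp}(2,\C)\simeq\f{so}(5,\C)$, $\f{sl}(4,\R)\simeq\f{so}(3,3)$ and $\f{sl}(4,\C)\simeq\f{so}(6,\C)$. The type determines the set $\{\pm e_i\}$, except for $D_4$. There the three choices are permuted by automorphisms of $\f{so}(4,4)$ and of $\f{so}(8,\C)$, so (a) holds for each of them.

\subsection{Cases I and II}

\emph{Case I.} Here $\g_{\pm2\lambda}\subset\h$. Let first $\g=\f{su}(\F^{n,1})$. The usual matrix realization identifies $\g_\lambda$ with $\F^{n-1}$ and $\g_{2\lambda}$ with $\operatorname{Im}\F$. Up to constants, the inner product on $\g_\lambda$ is $\operatorname{Re}x^*y$ and the bracket is $\operatorname{Im}x^*y$. Both are preserved by $\sigma$. So $\sigma|_{\g_\lambda}$ preserves the hermitian form $x^*y$, and is an element $s\in U(n-1;\F)$ with $s^2=1$.

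View $s$ as an element of $U(n,1;\F)$. The automorphisms $\sigma$ and $\Ad(s)$ agree on $\g_\lambda$ and commute with $\theta$. They therefore agree on $\g_\lambda+\g_{-\lambda}$, which generates $\g$ by Fact \ref{std}. Diagonalizing $s$, we obtain (E1), (E2) or (E3).

If $\g=\f f_{4(-20)}$, then $\g_{\pm2\lambda}$ generate $\g_{-2\lambda}+\g_0+\g_{2\lambda}=\f{so}(8,1)$. This subalgebra is maximal, because its complement is the irreducible spin module. So it equals $\h$, which is (E4).

\medskip\noindent
\emph{Case II.} On each root space, $\sigma$ acts by $(-1)^m$, where $m$ is the coefficient of $e_0$ in the root. The root spaces generate $\g$. So $\h$ is the Levi subalgebra $\g_0+\sum_{i,j\ge1,\,i\neq j}\g_{e_i-e_j}$. By Fact \ref{cartan} the pair is (F3), (F1), (H2) or (H5).

\subsection{Cases III and IV: the classical algebras}

Suppose that $V'$ contains a nonzero isotropic vector, and that
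\begin{equation}\label{big}
\dim_\F V'\ge3,\qquad\text{or}\qquad \f{su}(V')\text{ is }\f{sp}(1,\C)\text{ or }\f{sp}(1,1).
\end{equation}
Then $\f{su}(V')$ is semisimple without compact ideals, so it is generated by its restricted root spaces. Moreover, the only $\R$-linear endomorphisms of $V'$ commuting with $\f{su}(V')$ are the scalar multiplications by $\F$.

\begin{lemma}\label{schur}
Let $\g=\f{su}(V)$ be simple, and let $V=V'\perp V''$ with $V'$ as above and $V''\ne0$. Let $\rho$ be an automorphism of $\g$ that fixes $\f{su}(V')$ pointwise and preserves $\f w=\Hom_\F(V'',V')$. Then $\rho=\Ad(1\oplus s)$ for an isometry $s$ of $V''$.
\end{lemma}

\begin{proof}
The algebra $\f{su}(V')$ acts on $\f w$ by left multiplication, and $\rho|_{\f w}$ commutes with this action. As a module, $\f w$ is a sum of $\dim V''$ copies of $V'$, and the commutant of $V'$ is $\F$. Hence $\rho(T)=Tt$ for some $t\in\operatorname{End}_\F(V'')$.

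On $\f w$, the Killing form is a nonzero multiple of the nondegenerate form $\operatorname{tr}_\R(T_1T_2^*)$. Since $\rho$ preserves it, $tt^*=1$. Put $s=t^{-1}$. Then $\rho$ and $\Ad(1\oplus s)$ agree on $\f w$. By Fact \ref{std}, applied to $\tau=\Ad(1\oplus(-1))$, the space $\f w$ generates $\g$.
\end{proof}

\noindent\emph{Alternative {\rm(a)} of Fact \ref{cartan}.} Put
\[
V''=V_0\ \text{ in case III},\qquad V''=V_{e_0}\oplus V_{-e_0}\ \text{ in case IV},\qquad V'=(V'')^\perp .
\]
In case III we have $V''\neq0$, because $e_1$ is a root, and $\dim V'=2r\ge4$. In case IV we have $\dim V'=2r+\dim V_0$, which is at least $3$ unless the type is $C_2$. So \eqref{big} always holds.

In both cases the restricted roots of $\f{su}(V')$ lie in $\f a_H^*\setminus\Psi$. Hence $\f{su}(V')\subset\h$. The space $\f w$ is the sum of the $\g_{\pm e_i}$ in case III. In case IV it is the sum of the $\g_\alpha$ for which $\alpha$ has $e_0$-coefficient $\pm1$. So $\f w$ is $\sigma$-stable. By Lemma \ref{schur}, $\sigma=\Ad(1\oplus s)$, and $s^2=1$ because $\sigma^2=1$ on $\f w$. Let $V=V_+\perp V_-$ be the eigenspace decomposition of $1\oplus s$.

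We claim that $\dim_\F V_-=1$. In case III, we have $\q\cap\g_{e_1}=\Hom_\F(V_-,V_{e_1})$ and $\g_{e_1+e_2}\simeq\F$, so the claim follows from \eqref{hur}. In case IV, $V''$ is a plane, and $s\ne\pm1$ because $\sigma=-1$ on $\f b\subset\f u(V'')$.

Thus $\h$ is the stabilizer in $\f{su}(V)$ of a nondegenerate line. An alternating form has no such line. The other five kinds of form give (F5), (F2), (F4), (H4) and (H3).

\medskip\noindent
\emph{Alternative {\rm(b)}.} This occurs only in case IV, with $r=1$. Write $\R^{p,2}=V'\perp V''$, where $V'=\R^{2,2}$ is the sum of the nonzero weight spaces. We identify $V'$ with $\R^2\otimes\R^2$ and $\f{so}(V')$ with $\f{sl}(2,\R)+\f{sl}(2,\R)$, the two ideals being generated by $\g_{\pm2e_0}$ and $\g_{\pm2e_1}$. The space $\f w$ is the sum of the short root spaces, and is $\sigma$-stable.

On the second ideal $\sigma=1$. On the first, $\sigma=\theta$ by Lemma \ref{imag}, so $\sigma$ is conjugation by some $j_0\in SL(2,\R)$ with $j_0^2=-1$. Let $j$ be the isometry $j_0\otimes1$ of $V'$. Lemma \ref{schur} applies to $\Ad(j\oplus1)^{-1}\sigma$, and gives $\sigma=\Ad(j\oplus s)$. As $\sigma^2=1$ on $\f w$ and $j^2=-1$, we get $s^2=-1$. So $j\oplus s$ is an orthogonal complex structure on $\R^{p,2}$, and the pair is (H1).

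\subsection{Cases III and IV: the four remaining algebras}

We show that alternative (c) does not occur. In case III, only $\f{sp}(2,2)$ and $\f e_{6(-14)}$ have a suitable type. For these, $\dim\g_{e_1+e_2}$ is $3$ and $6$ respectively, which contradicts \eqref{hur}.

In case IV, grade $\g=\bigoplus_m\g^{(m)}$ by the coefficient of $e_0$, and put $\f l'=[\g^{(0)},\g^{(0)}]$. For $\f{sp}(2,2)$ and $\f{sl}(4,\HH)$, this is the grading by $2\times2$ blocks of quaternionic matrices. For the two exceptional algebras, it is the contact grading defined by the highest root $2e_0$. The data are as follows, up to passing to dual modules.
\[
\begin{array}{c|c|c|c}
\g&\f l'&\g^{(1)}\otimes\C&\text{invariant bilinear forms}\\ \hline
\f{sp}(2,2)&\f{sl}(2,\HH)&S^2\C^4&\text{none}\\
\f{sl}(4,\HH)&\f{sl}(2,\HH)+\f{sl}(2,\HH)&\C^4\boxtimes\C^4&\text{none}\\
\f e_{6(-14)}&\f{su}(5,1)&\bigwedge^3\C^6&\text{alternating only}\\
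\f e_{7(-25)}&\f{so}(10,2)&\text{half-spin }\C^{32}&\text{alternating only}
\end{array}
\]
In each row $\f l'$ has no compact ideal. So it is generated by the $\g_\alpha$ with $\alpha\in\Sigma\cap\f a_H^*$, and hence lies in $\h$. Since $\sigma\g^{(1)}=\g^{(-1)}$, the form $(X,Y)\mapsto B(X,\sigma Y)$ on $\g^{(1)}$ is nondegenerate, symmetric and $\f l'$-invariant. This contradicts the last column.

\medskip
Every pair with $\g$ simple that satisfies (PP) is therefore in the list. Together with Step 1 and Corollary \ref{group}, this proves (i) $\Rightarrow$ (ii), and completes the proof of Theorem \ref{main}.\qed

\section{Application to branching problems}\label{sec:app}

Theorem \ref{main} and Fact \ref{KOfact} give the representation-theoretic form of the classification, which is likewise due to \cite{KM}.

\begin{cor}
Let $(G,H)$ be a reductive symmetric pair defined algebraically over $\R$. The space $\Hom_H(\pi|_H,\tau)$ is finite-dimensional for all admissible smooth representations $\pi$ of $G$ and $\tau$ of $H$ exactly when $(\g,\h)$ is isomorphic to a direct sum of pairs {\rm(A)--(H5)}.
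\end{cor}

\end{document}
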